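\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathbf{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ev}{\mathrm{ev}}

\title[Hall Polynomials for Classical Groups]{Invariant Isotropic Subspaces and Hall Polynomials for Classical Groups}
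\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a nilpotent element of a symplectic, orthogonal or unitary Lie algebra, we determine the possible types of an invariant isotropic subspace $U$ and of the subquotient $U^\perp/U$. The answer is a rule of Littlewood--Richardson type. It holds over every field of characteristic $\neq2$ other than $\mathbb F_3$, and more generally for Hermitian torsion modules. We give a positive formula for the corresponding Hall polynomials and compute the dimension of the varieties that they count. The Green--Klein criterion of type~A turns out to be insufficient, even for Lagrangian subspaces. We prove that it is sufficient for hyperbolic modules, and so determine the isomorphism types of Lagrangian subgroups of finite symplectic modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a parabolic subgroup of a reductive group $G$, and write $\mathfrak p=\mathfrak l\oplus\fn$ for a Levi decomposition of its Lie algebra. Fix a nilpotent orbit $\OO_L\subset\mathfrak l$. The smallest $G$-orbit meeting $\OO_L+\fn$ is $G\cdot\OO_L$, and the largest is the \emph{induced orbit} of Lusztig and Spaltenstein \cite{LS79}. One would like to know all the orbits $\OO$ for which
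\begin{align}\label{eq:intersection}
\OO\cap(\OO_L+\fn)
\end{align}
is nonempty, together with its dimension and its number of points over a finite field.

For $G=\GL_N$ and $P$ maximal, this amounts to relating the Jordan types $\lambda,\mu,\nu$ of a nilpotent operator, of an invariant subspace, and of the quotient. By the theorem of Green and Klein \cite{Kle68}, such a subspace exists if and only if
\begin{align}\label{eq:GK}
c^\lambda_{\mu\nu}\neq0,
\end{align}
where $c^\lambda_{\mu\nu}$ is the Littlewood--Richardson coefficient. The number of these subspaces is the \emph{Hall polynomial}, which is a sum of positive contributions indexed by Littlewood--Richardson tableaux \cite{Kle69}, \cite[Chapter~II]{Mac95}. Klyachko \cite{Kly98} and Knutson--Tao \cite{KT99} converted \eqref{eq:GK} into Horn's inequalities.

For other groups, \eqref{eq:intersection} has dimension at most $\frac12(\dim\OO+\dim\OO_L)$, see \cite[\S1]{Lus84}, and the Springer correspondence describes the components attaining this bound. There may be no such component even when the intersection is nonempty. The point counts are, up to normalization, the two-variable Green functions of split Levi subgroups. Digne and Michel \cite{DM21} express them through generalized Green functions (see also \cite{MR20}), but the resulting sums have signs and do not exhibit the support.

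In a classical group, the problem is about invariant isotropic subspaces. Invariant isotropic lines were analyzed by Spaltenstein \cite[Chapter~II]{Spa82}, and some Hall polynomials for symplectic groups were computed by Zabric \cite{Zab92}. The same problem arises for finite abelian groups with a pairing. Tignol and Amitsur \cite{TA86} studied the invariants of Lagrangian subgroups in connection with division algebras, and gave sufficient conditions on them. Shen and Van Peski \cite{SVP24,SVP25} related the alternating and unramified Hermitian cases to certain expansions of Hall--Littlewood polynomials, and asked in \cite{SVP24} for the combinatorics and positivity properties of the coefficients. To our knowledge, no analogue of the Green--Klein theorem or of Klein's formula was available in any of these settings.

We provide both. To state the rule in its simplest form, let $e$ be a nilpotent element of type $\lambda$ in $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, over an algebraically closed field of characteristic $\neq2$. Let $X^\lambda_{\mu\nu}$ be the variety of $e$-stable isotropic subspaces $U\subset V$ such that $e$ has type $\mu$ on $U$ and type $\nu$ on $U^\perp/U$. We write $\mu^t$ for the transpose of $\mu$.

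\begin{definition}\label{def:intro}
A \emph{long move} on a partition replaces one part $j\geq2$ by $j-2$. A \emph{short move} replaces two equal parts $j\geq1$ by two parts $j-1$. The move \emph{starts} at $j$, and it \emph{ends} at $j-2$ or $j-1$, respectively. A \emph{step} is a collection of moves applied simultaneously to disjoint sets of parts, of which we record only the kinds and the starting points. We require the number of long moves starting at $j$ to be even for each odd $j$ in type~C, and for each even $j$ in types~B and~D.

An \emph{array} of shape $(\lambda,\mu,\nu)$ is a sequence of $\mu_1$ steps leading from $\lambda$ to $\nu$ such that
\begin{itemize}
\item[(i)] step $s$ consists of $\mu^t_s$ moves;
\item[(ii)] for $s\geq2$ and $j\geq1$, the number of moves of step $s$ starting at $j$ or above is at most the number of moves of step $s-1$ ending at $j$ or above.
\end{itemize}
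A \emph{crossing} is a pair formed by a long move starting at some $j$ and a part $j-1$ left untouched by the same step. For an array $T$, let $\cro(T)$ be half the number of crossings.
\end{definition}

\begin{theorem}[Theorems~\ref{thm:exist} and \ref{thm:dim}]\label{thm:introA}
The variety $X^\lambda_{\mu\nu}$ is nonempty if and only if there is an array of shape $(\lambda,\mu,\nu)$. In that case, for the corresponding orbits,
\[
\dim\big(\OO\cap(\OO_L+\fn)\big)=\tfrac12(\dim\OO+\dim\OO_L)-\min_T\cro(T).
\]
\end{theorem}

Arbitrary parabolic subgroups are handled by concatenating arrays (Corollary~\ref{cor:parabolic}). The existence criterion is proved for Hermitian torsion modules $V$ over any discrete valuation ring with involution whose residue field $k$ has characteristic $\neq2$ and is not $\mathbb F_3$. The entries of an array are then forms over $k$. This includes rational nilpotent orbits of classical groups, real Hamiltonian matrices with their sign characteristics, and linking forms. When $k$ is finite, let $g^V_{\mu,V'}$ be the number of isotropic submodules $U\subset V$ of type $\mu$ with $U^\perp/U$ isometric to $V'$.

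\begin{theorem}[Theorem~\ref{thm:count}]
If $k$ is finite of odd order, then
\[
g^V_{\mu,V'}=\sum_T\ \prod_{s,j}w^s_j(T),
\]
where $T$ runs over the arrays of shape $(V,\mu,V')$ and the factors are given explicitly by \eqref{eq:weight}. They are nonnegative, and they are positive if $k\neq\mathbb F_3$.
\end{theorem}

The exception for $\mathbb F_3$ is necessary, see Example~\ref{ex:F3}. Finally, we compare the rule with type~A. Since $V/U^\perp$ is dual to $U$, criterion \eqref{eq:GK} gives a necessary condition in terms of Schur functions:
\begin{align}\label{eq:typeA}
s_\lambda\ \text{ occurs in }\ s_\mu^2\,s_\nu .
\end{align}
Put $\mu^{\od}=(\mu_1,\mu_3,\ldots)$ and $\mu^{\ev}=(\mu_2,\mu_4,\ldots)$, and let $\sigma\cup\sigma$ be the partition $\sigma$ with every part taken twice.

\begin{theorem}[Theorem~\ref{thm:hyp}, Corollary~\ref{cor:TA}, Proposition~\ref{prop:fail}]\
\begin{itemize}
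\item[(1)] Condition \eqref{eq:typeA} implies $X^\lambda_{\mu\nu}\neq\emptyset$ when all parts of $\lambda$ and $\nu$ have even multiplicity. It does not do so in general, even for $\nu=\emptyset$.
\item[(2)] Let $p$ be any prime. An abelian $p$-group of type $\sigma\cup\sigma$ with a nondegenerate alternating pairing has a Lagrangian subgroup of type $\mu$ if and only if $c^\sigma_{\mu^{\od}\mu^{\ev}}\neq0$.
\end{itemize}
\end{theorem}

As in the arguments of Klein and Macdonald, we build $U$ in layers killed by the uniformizer. The main observation is that, even with a form present, the earlier layers constrain the next one only through a single subspace, whose graded pieces can be computed together with their forms.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} recalls Hermitian modules and their relation to nilpotent orbits. Section~\ref{sec:rule} proves the existence criterion. Section~\ref{sec:hall} computes the Hall polynomials and the dimensions. Section~\ref{sec:horn} contains the comparison with type~A.

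\section{Preliminaries on Hermitian modules}\label{sec:prelim}

Let $R$ be a discrete valuation ring with fraction field $F$, residue field $k$, and an involution $a\mapsto\bar a$, possibly trivial. Until Section~\ref{sec:horn} we assume $2\in R^\times$. We may then fix a uniformizer $\pi$ with $\bar\pi=\eta\pi$, where $\eta=\pm1$. A module has \emph{type} $\lambda$ if it is isomorphic to $\bigoplus_iR/\pi^{\lambda_i}$. We write $V[\pi^j]$ for the kernel of $\pi^j$ on $V$.

Fix $\varepsilon=\pm1$. A \emph{Hermitian module} is an $R$-module $V$ of finite length with a nondegenerate pairing $h:V\times V\to F/R$, linear in the first variable, such that $h(y,x)=\varepsilon\,\overline{h(x,y)}$. A submodule $U$ is \emph{isotropic} if $U\subset U^\perp$, and \emph{Lagrangian} if $U=U^\perp$. For isotropic $U$, the quotient $U^\perp/U$ is again a Hermitian module.

For $\delta=\pm1$, a \emph{$\delta$-space} is a finite dimensional $k$-vector space with a nondegenerate $\delta$-Hermitian form. We write $\HH$ for the hyperbolic plane of the relevant sign, $0^z$ for $k^z$ with the zero form, and $\eta B$ for $B$ with its form multiplied by $\eta$. Witt's extension and cancellation theorems hold, because $\operatorname{char}k\neq2$.

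For a Hermitian module $V$ and $j\geq1$, put
\[
E=V[\pi],\qquad E_j=E\cap\pi^{j-1}V,\qquad M_j(V)=E_j/E_{j+1},\qquad\varepsilon_j=\varepsilon\eta^j.
\]
The dimension of $M_j(V)$ is the multiplicity of $j$ in the type of $V$. Define
\[
b_j(\pi^{j-1}x,y)=\pi h(x,y)\in k\qquad(x\in V[\pi^j],\ y\in E_j).
\]
Since $V[\pi^i]^\perp=\pi^iV$ for all $i$, this is well defined on $E_j$ and has radical $E_{j+1}$. It makes $M_j(V)$ an $\varepsilon_j$-space. For a subspace $A\subset E$, we denote by $A_j$ the image of $A\cap E_j$ in $M_j(V)$, and call the $A_j$ the \emph{graded pieces} of $A$. We call $V$ \emph{pure of level $j$} if it is free over $R/\pi^j$.

The next lemma is the usual classification (see \cite{Wal63}, \cite[Chapter~IV]{SS70}), with a subspace of $E$ carried along.

\begin{lemma}\label{lem:split}\
\begin{itemize}
\item[(1)] For any subspace $A\subset E$, there is an orthogonal decomposition $V=\bigoplus_jV_j$ with $V_j$ pure of level $j$ and $A=\bigoplus_j(A\cap V_j)$.
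\item[(2)] If $V$ and $V'$ are pure of level $j$, then every isometry $M_j(V)\to M_j(V')$ is induced by an isometry $V\to V'$. Every $\varepsilon_j$-space arises from a pure module of level $j$.
\end{itemize}
In particular, the spaces $M_j(V)$ classify $V$ up to isometry.
\end{lemma}

\begin{proof}
(1) Let $j$ be the smallest part of the type of $V$, so that $E=E_j$. Choose a complement $N$ to $E_{j+1}$ in $E$ with $A=(A\cap N)\oplus(A\cap E_{j+1})$. Write a basis of $N$ as $\pi^{j-1}x_1,\ldots,\pi^{j-1}x_m$, and let $V_j$ be generated by the $x_a$. It is free over $R/\pi^j$, and it is nondegenerate because $b_j$ is nondegenerate on $N$. Thus $V=V_j\oplus V_j^\perp$, and $V_j^\perp\cap E=E_{j+1}$. Continue with $V_j^\perp$ and $A\cap E_{j+1}$.

(2) A basis $(x_a)$ of $V$ gives an invertible matrix $\Gamma=(\pi^jh(x_a,x_b))$ over $R/\pi^j$ with $\Gamma^*=\varepsilon_j\Gamma$. Modulo $\pi$, it is $\eta^{j-1}$ times the Gram matrix of $b_j$ in the basis $(\pi^{j-1}x_a)$. Every $\varepsilon_j$-Hermitian matrix over $k$ lifts to one over $R/\pi^j$, which gives the second assertion. For the first, choose bases of $V$ and $V'$ that correspond under the given isometry, so that $\Gamma\equiv\Gamma'$ modulo $\pi$. The matrix $Y=\Gamma'\Gamma^{-1}$ is unipotent and satisfies $Y\Gamma=\Gamma Y^*$. The binomial series gives a square root $S\equiv1$ of $Y$ which is a polynomial in $Y$ over $\mathbb Z[\frac12]$. Then $S\Gamma S^*=S^2\Gamma=\Gamma'$.
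\end{proof}

We have two sources of examples in mind.

\medskip
\textbf{Nilpotent orbits}: Let $(V,b)$ be a $(-\varepsilon)$-space over a field $k$ with involution, and let $G$ be its full isometry group. Let $e$ be nilpotent with $b(ex,y)+b(x,ey)=0$. Take $R=k[[t]]$ with $\bar t=-t$, let $\pi=t$ act as $e$, and put
\[
h(x,y)=\sum_{i\geq0}b(e^ix,y)\,t^{-i-1}.
\]
This is a Hermitian module with $\eta=-1$, and $b$ is the coefficient of $t^{-1}$. Hence two nilpotent elements are $G$-conjugate exactly when their modules are isometric. Submodules are $e$-stable subspaces, and they have the same orthogonal complements for $b$ and for $h$. Unipotent classes reduce to this case by the Cayley transform.

\medskip
\textbf{Linking forms}: A finite abelian $p$-group with a nondegenerate symmetric or alternating pairing is a Hermitian module over $\mathbb Z_p$, with $\eta=1$.

\section{Isotropic submodules and arrays}\label{sec:rule}

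\begin{definition}\label{def:array}
Let $V,V'$ be Hermitian modules, let $\mu$ be a partition, and put $\ell=\mu_1$. Consider families
\[
T=(B^s_j,\ z^s_j,\ C^s_j)_{1\leq s\leq\ell,\ j\geq1}
\]
with almost all entries zero, where $z^s_j\in\mathbb Z_{\geq0}$, the entries $B^s_j,C^s_j$ are isometry classes of $\varepsilon_j$-spaces, and $B^s_1=0$. Write $r^s_j=\dim B^s_j$ and $c^s_j=\dim C^s_j$. We call $T$ an \emph{array of shape $(V,\mu,V')$} if the following hold.
\begin{itemize}
\item[(A1)] There are spaces $M^s_j$, for $0\leq s\leq\ell$, with $M^0_j\cong M_j(V)$, $M^\ell_j\cong M_j(V')$ and
\[
M^{s-1}_j\cong B^s_j\perp\HH^{z^s_j}\perp C^s_j,\qquad
M^s_j\cong\eta B^s_{j+2}\perp\HH^{z^s_{j+1}}\perp C^s_j .
\]
\item[(A2)] $\sum_j(r^s_j+z^s_j)=\mu^t_s$ for all $s$.
\item[(A3)] For $2\leq s\leq\ell$ and $j\geq1$,
\[
d^s_j:=\sum_{i\geq j}\big(r^{s-1}_{i+2}+z^{s-1}_{i+1}-r^s_i-z^s_i\big)\geq0 .
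\]
\end{itemize}
\end{definition}

For nilpotent orbits of types~B, C and~D over an algebraically closed field, a space is determined by its dimension, which must be even if $\varepsilon_j=-1$. This sign occurs for odd $j$ in type~C and for even $j$ in types~B and~D. We recover Definition~\ref{def:intro}: step $s$ has $r^s_j$ long and $z^s_j$ short moves starting at $j$, and it leaves $c^s_j$ parts $j$ untouched. Over $\mathbb R$, conditions (A1)--(A3) are linear conditions on dimensions and signatures.

The proof of the existence criterion rests on four lemmas. The first treats a single layer.

\begin{lemma}\label{lem:layer}
Let $A\subset E=V[\pi]$ be a subspace. Write
\[
A_j\cong B_j\perp0^{z_j},\qquad M_j(V)\cong B_j\perp\HH^{z_j}\perp C_j
\]
with $B_j,C_j$ nondegenerate. Then $A$ is isotropic if and only if $B_1=0$. In this case, put $V'=A^\perp/A$ and $K=(E\cap A^\perp)/A\subset V'[\pi]$. Then
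\[
M_j(V')\cong\eta B_{j+2}\perp\HH^{z_{j+1}}\perp C_j,\qquad K_j\cong C_j\perp0^{z_{j+1}} .
\]
\end{lemma}

\begin{proof}
The first assertion holds because $b_1=\pi h$ on $E$. We can choose the decomposition of $M_j(V)$ so that $A_j$ is the sum of $B_j$ and one isotropic line in each copy of $\HH$. By Lemma~\ref{lem:split}, the pair $(V,A)$ is then an orthogonal sum of pairs of the three kinds below, each pure of some level $j$. All the constructions commute with orthogonal sums, so it suffices to treat these.
\begin{itemize}
\item $A=0$. Then $V'=V$ and $K=E$. This contributes $C_j$ to both $M_j(V')$ and $K_j$.
\item $A=E$ and $j\geq2$. Then $V'=\pi V/\pi^{j-1}V$ is pure of level $j-2$, and $K=0$. Since $\pi^{j-2}h(\pi x,\pi y)=\eta\,\pi^jh(x,y)$, we have $M_{j-2}(V')\cong\eta B_j$ if $j\geq3$.
\item $V$ has a basis $u,w$ with $h(u,u)=h(w,w)=0$ and $h(u,w)=\pi^{-j}$, and $A=k\,\pi^{j-1}u$. Then $A^\perp=Ru\oplus R\pi w$. If $j=1$, then $V'=0$. Otherwise $V'$ is pure of level $j-1$ with basis $u,\pi w$. So $M_{j-1}(V')\cong\HH$, and $K$ is the isotropic line spanned by $\pi^{j-1}w$. \qedhere
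\end{itemize}
\end{proof}

The second lemma shows how $K$ controls the next layer.

\begin{lemma}\label{lem:next}
Let $s\geq1$, let $U_s\subset V$ be isotropic with $\pi^sU_s=0$, and put $U_{s-1}=U_s[\pi^{s-1}]$. Let $K\subset(U_s^\perp/U_s)[\pi]$ be the subspace given by Lemma~\ref{lem:layer} for $U_s/U_{s-1}\subset U_{s-1}^\perp/U_{s-1}$. Then $U\mapsto U/U_s$ is a bijection between
\begin{itemize}
\item isotropic submodules $U\subset V$ with $\pi^{s+1}U=0$ and $U[\pi^s]=U_s$;
\item isotropic subspaces $A\subset(U_s^\perp/U_s)[\pi]$ with $A\cap K=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Isotropic subspaces $A\subset(U_s^\perp/U_s)[\pi]$ correspond to isotropic submodules $U$ with $\pi U\subset U_s\subset U$. These include all $U$ of the first kind. By definition,
\[
K=\{x\in U_s^\perp\mid\pi x\in U_{s-1}\}/U_s=\{x\in U_s^\perp\mid\pi x\in U_s,\ \pi^sx=0\}/U_s .
\]
Hence $A\cap K=U[\pi^s]/U_s$.
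\end{proof}

The third lemma reduces the condition $A\cap K=0$ to the graded pieces.

\begin{lemma}\label{lem:filtered}
Write $M_j=M_j(V)$. Fix subspaces $K\subset E$ and $A_j\subset M_j$ for $j\geq1$, and put
\[
n_j=\dim(A_j\cap K_j),\qquad d_j=\sum_{i\geq j}(\dim M_i-\dim K_i-\dim A_i).
\]
There is a subspace $A\subset E$ with graded pieces $A_j$ and $A\cap K=0$ if and only if $n_j\leq d_{j+1}$ for all $j$. This forces $d_j\geq0$ for all $j\geq1$. If $|k|=Q<\infty$ and all $d_j\geq0$, then the number of such $A$ is
\[
\prod_j\Big(Q^{\,\dim A_j\cdot\sum_{i>j}\dim(M_i/A_i)}\prod_{a=0}^{n_j-1}\big(1-Q^{a-d_{j+1}}\big)\Big).
\]
\end{lemma}

\begin{proof}
We construct $A\cap E_j$ by descending induction on $j$. Suppose that $A'=A\cap E_{j+1}$ has been chosen, with $A'\cap K=0$. Then $W=E_{j+1}/(A'+K\cap E_{j+1})$ has dimension $d_{j+1}$. The subspaces $\widetilde A\subset E_j$ with $\widetilde A\cap E_{j+1}=A'$ and image $A_j$ form a torsor under $\Hom(A_j,E_{j+1}/A')$. Each of them defines a linear map
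\[
\phi:A_j\cap K_j\longrightarrow W,\qquad x\longmapsto(\text{a lift of $x$ to $\widetilde A$})-(\text{a lift of $x$ to $K\cap E_j$}).
\]
Since $A'\cap K=0$, projection to $M_j$ identifies $\widetilde A\cap K$ with $\ker\phi$. The assignment $\widetilde A\mapsto\phi$ is an affine map whose linear part is the natural surjection
\[
\Hom(A_j,E_{j+1}/A')\longrightarrow\Hom(A_j\cap K_j,W).
\]
So $\phi$ can be made injective exactly when $n_j\leq d_{j+1}$. Over a finite field, the proportion of injective maps is $\prod_{a<n_j}(1-Q^{a-d_{j+1}})$. Finally,
\begin{align}\label{eq:d}
d_j=d_{j+1}-n_j+\dim M_j/(A_j+K_j),
\end{align}
which gives $d_j\geq0$ when $n_j\leq d_{j+1}$.
\end{proof}

The last lemma says that prescribing the forms does not obstruct general position.

\begin{lemma}\label{lem:general}
Assume $k\neq\mathbb F_3$. Let $A$ and $K$ be subspaces of a $\delta$-space $(M,b)$. There is an isometry $g$ of $M$ with $gA\cap K=0$ or $gA+K=M$.
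\end{lemma}

\begin{proof}
Suppose that $A\cap K\neq0$ and $A+K\neq M$. It suffices to find an isometry that lowers the dimension of the intersection. Take nonzero vectors $x\in A\cap K$ and $y\in(A+K)^\perp$. As $M$ is not a union of two hyperplanes, there is $v$ with $b(x,v)\neq0$ and $b(v,y)\neq0$. If $b$ is symmetric bilinear, we can also arrange $b(v,v)\neq0$. Indeed, $b(x,v)b(v,y)b(v,v)$ is then a nonzero polynomial of degree $4$ in $v$, and $|k|\geq5$.

The map $g(m)=m+c\,b(m,v)\,v$ is an isometry whenever $\bar c+\delta c+c\bar c\,b(v,v)=0$. This equation has a solution $c\neq0$. If $b(v,v)\neq0$, take $c=-2/b(v,v)$. Otherwise $b$ is not symmetric bilinear, so there is $c\neq0$ with $\bar c=-\delta c$. Now $v\notin A+K$, because $b(v,y)\neq0$. Therefore
\[
\{a\in A\mid g(a)\in K\}=\{a\in A\cap K\mid b(a,v)=0\},
\]
and this subspace of $A\cap K$ does not contain $x$.
\end{proof}

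Let $U\subset V$ be isotropic of type $\mu$. Put
\[
U_s=U[\pi^s],\qquad V^s=U_s^\perp/U_s,\qquad A^s=U_s/U_{s-1}\subset V^{s-1}[\pi].
\]
Then $A^s$ is isotropic of dimension $\mu^t_s$, and $V^s=(A^s)^\perp/A^s$. Let $(B^s_j,z^s_j,C^s_j)$ be the invariants of $(V^{s-1},A^s)$ from Lemma~\ref{lem:layer}. We denote this family by $T(U)$.

\begin{theorem}\label{thm:exist}
For every isotropic $U\subset V$ of type $\mu$, the family $T(U)$ is an array of shape $(V,\mu,U^\perp/U)$. If $k\neq\mathbb F_3$, then every array is of this form.

In particular, for $k\neq\mathbb F_3$, there is an isotropic submodule $U\subset V$ of type $\mu$ with $U^\perp/U\cong V'$ if and only if there is an array of shape $(V,\mu,V')$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:layer} gives (A1) with $M^s_j=M_j(V^s)$, and (A2) says that $\dim A^s=\mu^t_s$. For $s\geq2$, let $K^s\subset V^{s-1}[\pi]$ be the subspace attached to $U_{s-1}$ by Lemma~\ref{lem:next}. Then $A^s\cap K^s=0$. By Lemma~\ref{lem:layer},
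\begin{align}\label{eq:K}
K^s_j\cong C^{s-1}_j\perp0^{z^{s-1}_{j+1}},\qquad\dim(M^{s-1}_j/K^s_j)=r^{s-1}_{j+2}+z^{s-1}_{j+1}.
\end{align}
So the numbers $d_j$ of Lemma~\ref{lem:filtered} for $A^s$ and $K^s$ are the $d^s_j$, and (A3) follows.

Conversely, let $T$ be an array, and suppose that $U_{s-1}$ realizes its first $s-1$ steps. We show that every such $U_{s-1}$ can be extended by one more step. By (A1), each $M_j(V^{s-1})\cong M^{s-1}_j$ contains a subspace $A_j\cong B^s_j\perp0^{z^s_j}$. If $s=1$, let $A^1$ be any subspace with these graded pieces.

If $s\geq2$, Lemma~\ref{lem:general} allows us to choose each $A_j$ so that $A_j\cap K^s_j=0$ or $A_j+K^s_j=M^{s-1}_j$. By \eqref{eq:d}, we then have $n_j=0$ or $n_j=d^s_{j+1}-d^s_j$. In both cases (A3) gives $n_j\leq d^s_{j+1}$. Lemma~\ref{lem:filtered} provides $A^s$ with graded pieces $A_j$ and $A^s\cap K^s=0$.

The subspace $A^s$ is isotropic because $B^s_1=0$. By Lemma~\ref{lem:next}, its preimage $U_s$ satisfies $U_s[\pi^{s-1}]=U_{s-1}$. By Witt cancellation, its remaining invariants are the $C^s_j$. After $\ell$ steps we obtain $U$ with $T(U)=T$. It has type $\mu$ by (A2), and $U^\perp/U\cong V'$ by (A1) and Lemma~\ref{lem:split}.
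\end{proof}

\begin{corollary}\label{cor:parabolic}
Let $G$ be the isometry group of a symplectic, orthogonal or Hermitian space over a field $k\neq\mathbb F_3$ of characteristic $\neq2$. Let $P$ be the stabilizer of an isotropic flag, with Levi factor $L=\GL_{n_1}\times\cdots\times\GL_{n_p}\times G'$. Let $\OO$ be the nilpotent orbit with module $V$, and let $\OO_L$ be given by partitions $\mu^{(1)},\ldots,\mu^{(p)}$ and a module $V'$. Then $\OO$ meets $\OO_L+\fn$ if and only if there are Hermitian modules $V=W_0,W_1,\ldots,W_p=V'$ and arrays of shapes $(W_{i-1},\mu^{(i)},W_i)$ for $1\leq i\leq p$.
\end{corollary}

\begin{proof}
By Witt's theorem, $G$ is transitive on isotropic flags with given dimensions. So the intersection is nonempty exactly when $V$ has a flag of isotropic submodules $0=U^{(0)}\subset\cdots\subset U^{(p)}$ with quotients of types $\mu^{(i)}$ and with $(U^{(p)})^\perp/U^{(p)}\cong V'$. Apply Theorem~\ref{thm:exist} to the modules $W_i=(U^{(i)})^\perp/U^{(i)}$ in turn.
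\end{proof}

\section{Hall polynomials and dimensions}\label{sec:hall}

\textbf{Finite fields}: Let $|k|=Q$, where $Q=3$ is now allowed, and let $T$ be an array. Put $K^1_j=0$. For $s\geq2$, fix a subspace $K^s_j\subset M^{s-1}_j$ of the isometry type given in \eqref{eq:K}. Define
\begin{align}\label{eq:weight}
w^s_j(T)=Q^{(r^s_j+z^s_j)\sum_{i>j}(z^s_i+c^s_i)}\ \sum_A\ \prod_{a=0}^{\dim(A\cap K^s_j)-1}\big(1-Q^{a-d^s_{j+1}}\big),
\end{align}
where $A$ runs over the subspaces of $M^{s-1}_j$ isometric to $B^s_j\perp0^{z^s_j}$. For $s=1$ the product is empty. By Witt's theorem, the sum does not depend on the choice of $K^s_j$.

\begin{theorem}\label{thm:count}
The number of isotropic submodules $U$ with $T(U)=T$ is $\prod_{s,j}w^s_j(T)$. Hence
\[
g^V_{\mu,V'}=\sum_T\ \prod_{s,j}w^s_j(T),
\]
summed over the arrays of shape $(V,\mu,V')$. Each $w^s_j(T)$ is nonnegative, and is positive if $Q\neq3$.
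\end{theorem}

\begin{proof}
Fix $U_{s-1}$ realizing the first $s-1$ steps. By Lemma~\ref{lem:next}, its extensions $U_s$ correspond to the subspaces $A^s$ with $A^s\cap K^s=0$ whose graded pieces are isometric to $B^s_j\perp0^{z^s_j}$. Here $K^1=0$. The graded pieces can be chosen independently. Summing the formula of Lemma~\ref{lem:filtered} over them gives $\prod_jw^s_j(T)$, which does not depend on $U_{s-1}$. This proves the two formulas.

A term of \eqref{eq:weight} is positive if $\dim(A\cap K^s_j)\leq d^s_{j+1}$, and zero otherwise. For $Q\neq3$, the proof of Theorem~\ref{thm:exist} provides a positive term.
\end{proof}

The sum in \eqref{eq:weight} can be written in terms of orders of classical groups. For spaces $D,Y$ with possibly degenerate forms, let $N(D,Y)$ be the number of subspaces of $Y$ isometric to $D$. Put $\gamma=\varepsilon_j$ if the involution on $k$ is trivial, and $\gamma=0$ otherwise. Let $D=B\perp0^z$ with $B$ nondegenerate. If $M$ is nondegenerate, then $N(D,M)=0$ unless $M\cong B\perp\HH^z\perp C$ for some $C$. In that case Witt's theorem gives
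\begin{align}\label{eq:N}
N(D,M)=\frac{|\Isom M|}{|\Isom B|\,|\Isom C|\,|\GL_z(k)|\ Q^{z(\dim M-2z)+z(z-\gamma)/2}} .
\end{align}
The power of $Q$ is the order of the unipotent radical of the stabilizer of $0^z$. Sorting subspaces by their intersection with the radical of the ambient space gives
\[
N(D,M\perp0^y)=\sum_{i=0}^{\min(y,z)}\genfrac{[}{]}{0pt}{}{y}{i}_Q\,Q^{(y-i)(\dim D-i)}\,N(B\perp0^{z-i},M).
\]

\begin{proposition}\label{prop:closed}
Write $M=M^{s-1}_j$, $K=K^s_j$, $d=d^s_{j+1}$ and $A_0=B^s_j\perp0^{z^s_j}$. The sum over $A$ in \eqref{eq:weight} equals $N(A_0,M)$ for $s=1$. For $s\geq2$ it equals
\[
N(A_0,M)\sum_D(-1)^n\,Q^{\binom n2-nd}\ \frac{N(D,K)\,N(D,A_0)}{N(D,M)},\qquad n=\dim D,
\]
where $D$ runs over the isometry classes of subspaces of $K$.
\end{proposition}

\begin{proof}
By the $q$-binomial theorem, the product in \eqref{eq:weight} is the sum of $(-1)^nQ^{\binom n2-nd}$ over all subspaces $D\subset A\cap K$. By Witt's theorem and double counting, a given subspace $D$ lies in exactly $N(A_0,M)N(D,A_0)/N(D,M)$ of the subspaces $A$. Now interchange the two sums.
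\end{proof}

\begin{remark}
Let $q$ be the order of the subfield of $k$ fixed by the involution. Fix $\varepsilon$, $\eta$, $\mu$, whether $Q=q$ or $Q=q^2$, and the class of $q$ modulo $4$. Describe a space by its dimension and, if it is symmetric bilinear, by the quadratic character of its determinant. For given such invariants of $V$ and $V'$, the set of arrays is independent of $q$. By Proposition~\ref{prop:closed}, $g^V_{\mu,V'}$ is then a rational function of $q$ over $\mathbb Q$, independent of $R$. It takes integer values at infinitely many integers, so it is a polynomial in $q$.
\end{remark}

\begin{example}\label{ex:F3}
In $\mathfrak{sp}_6(\mathbb F_q)$, let $V$ have type $(4,2)$ with $M_4(V)\cong M_2(V)\cong\langle1\rangle$. Let $\mu=(2)$, and let $V'$ have type $(2)$ with $M_2(V')\cong\langle-1\rangle$. There is one array, with $B^1_4=B^2_2=\langle1\rangle$. Here $M^1_2\cong\langle-1,1\rangle$, $K^2_2\cong\langle1\rangle$ and $d^2_3=0$. So we count the lines of type $\langle1\rangle$ in a hyperbolic plane, other than $K^2_2$:
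\[
g^V_{\mu,V'}=\frac{q-3}{2}.
\]
Thus $\mathbb F_3$ must be excluded from Theorem~\ref{thm:exist}. Over $\mathbb F_3$, the criterion is the existence of an array with all $w^s_j(T)\neq0$.
\end{example}

\textbf{Algebraically closed fields}: We return to the setting of Theorem~\ref{thm:introA}. The centralizer of a nilpotent element of type $\kappa$ has dimension
\[
\zeta(\kappa)=\frac12\sum_{a,b}\min(\kappa_a,\kappa_b)-\frac{\varepsilon_1}{2}\,\#\{a\mid\kappa_a\text{ is odd}\},
\]
where $\varepsilon_1=1$ for $\mathfrak{so}$ and $\varepsilon_1=-1$ for $\mathfrak{sp}$; see \cite[\S3]{Jan04}. For an array $T$, let $X_T\subset X^\lambda_{\mu\nu}$ be the set of $U$ with $T(U)=T$. It is defined by rank conditions, so it is constructible.

\begin{theorem}\label{thm:dim}
For every array $T$ of shape $(\lambda,\mu,\nu)$,
\[
\dim X_T=\frac12\Big(\zeta(\lambda)-\zeta(\nu)-\sum_s(\mu^t_s)^2\Big)-\cro(T),\qquad\cro(T)=\frac12\sum_{s,j}r^s_{j+1}c^s_j .
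\]
Consequently, if $\OO\cap(\OO_L+\fn)$ is nonempty, its dimension is $\frac12(\dim\OO+\dim\OO_L)-\min_T\cro(T)$.
\end{theorem}

\begin{proof}
Fix $U_{s-1}$ and drop the superscript $s$. The subspaces $A$ whose graded pieces have the prescribed isometry types form an iterated affine bundle over a product of orbits of the groups $\Isom M_j$. By the description of the stabilizer in \eqref{eq:N}, the $j$-th orbit has dimension $(r_j+z_j)(z_j+c_j)-z_j(z_j+\varepsilon_j)/2$. So this variety has pure dimension
\[
D=\sum_{j\leq i}(r_j+z_j)(z_i+c_i)-\frac12\sum_jz_j(z_j+\varepsilon_j).
\]
The condition $A\cap K=0$ is open, and it can be satisfied by the proof of Theorem~\ref{thm:exist}. Hence $\dim X_T$ is the sum of the numbers $D$ over all steps.

Suppose that the step leads from $\kappa$ to $\widetilde\kappa$ and has $u=\mu^t_s$ moves. Put $\Delta=\frac12(\zeta(\kappa)-\zeta(\widetilde\kappa)-u^2)$. Regard each move and each untouched part as one object. Both $\Delta$ and $D$ are sums of contributions from single objects and from unordered pairs of objects. A single short move starting at $a$ contributes $(1-\varepsilon_a)/2$ to each, and the other single objects contribute $0$. The pairs contribute as follows, where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise:
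\[
\begin{array}{l|c|c}
\text{pair}&\Delta&D\\\hline
\text{long at $a$, long at $b$}&0&0\\
\text{short at $a$, short at $b$}&1&1\\
\text{long at $a$, short at $b$}&[b\geq a]&[b\geq a]\\
\text{short at $a$, untouched part $b$}&[b\geq a]&[b\geq a]\\
\text{long at $a$, untouched part $b$}&[b\geq a]+\frac12[b=a-1]&[b\geq a]\\
\text{two untouched parts}&0&0
\end{array}
\]
Thus $D=\Delta-\frac12\sum_jr_{j+1}c_j$. Summing over $s$ gives the first formula.

Its first term equals $\dim G/P-\frac12\dim\OO+\frac12\dim\OO_L$. The second formula follows, because the equivariant map $G\times^P(\OO\cap(\OO_L+\fn))\to\OO$ has fiber $X^\lambda_{\mu\nu}=\bigsqcup_TX_T$.
\end{proof}

For a general parabolic subgroup, the flags in the proof of Corollary~\ref{cor:parabolic} are chosen one submodule at a time. So the weights of the successive arrays multiply, and their crossing numbers add.

\section{Horn inequalities and symplectic modules}\label{sec:horn}

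In this section, $2$ need not be invertible in $R$ until Proposition~\ref{prop:fail}. For $I=\{i_1<\cdots<i_r\}$, write $s_I$ for the Schur function of $(i_r-r,\ldots,i_1-1)$, and put $|\alpha|_I=\sum_{i\in I}\alpha_i$. We use three known results.
\begin{itemize}
\item[(K1)] Over any discrete valuation ring, a module of type $\beta$ has a filtration with successive quotients of types $\alpha^{1},\ldots,\alpha^{m}$ if and only if $s_\beta$ occurs in $s_{\alpha^{1}}\cdots s_{\alpha^{m}}$. This is the Green--Klein theorem \cite{Kle68}, applied repeatedly; see also \cite{Ful00}.
\item[(K2)] Suppose that these partitions have at most $n$ parts and that $|\beta|=\sum_i|\alpha^i|$. Then $s_\beta$ occurs in the product if and only if $|\beta|_J\leq\sum_i|\alpha^i|_{I_i}$ for all subsets $I_1,\ldots,I_m,J\subset\{1,\ldots,n\}$ of equal size such that $s_J$ occurs in $s_{I_1}\cdots s_{I_m}$. See \cite{Kly98,KT99} and \cite[Theorem~17]{Ful00}.
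\item[(K3)] Put $I*I'=\{2i-1\mid i\in I\}\cup\{2i\mid i\in I'\}$. If $I,I',J$ have equal size and $s_J$ occurs in $s_Is_{I'}$, then $s_{J*J}$ occurs in $s_{I*I'}^2$. This is due to Fomin, Fulton, Li and Poon \cite[Lemma~1.18]{FFLP05}, who derive it from the domino rule of Carr\'e and Leclerc \cite{CL95}.
\end{itemize}

For a module $Y$ of finite length, let $Y^*$ be the module of conjugate-linear maps $Y\to F/R$. The \emph{hyperbolic module} $H(Y)$ is $Y\oplus Y^*$ with the pairing
\[
h\big((x,f),(y,g)\big)=f(y)+\varepsilon\,\overline{g(x)}.
\]
If $Y$ has type $\sigma$, we write $H_\sigma=H(Y)$. It has type $\sigma\cup\sigma$.

\begin{theorem}\label{thm:hyp}
For partitions $\sigma,\mu,\tau$, the following are equivalent:
\begin{itemize}
\item[(a)] $H_\sigma$ has an isotropic submodule $U$ of type $\mu$ with $U^\perp/U\cong H_\tau$;
\item[(b)] $s_{\sigma\cup\sigma}$ occurs in $s_\mu^2\,s_{\tau\cup\tau}$;
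\item[(c)] $s_\sigma$ occurs in $s_{\mu^{\od}}\,s_{\mu^{\ev}}\,s_\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a)$\Rightarrow$(b), apply (K1) to $U\subset U^\perp\subset H_\sigma$.

For (b)$\Rightarrow$(c), we double the Horn inequalities, following \cite[\S2]{FFLP05}. Choose $n$ so that the four partitions in (c) have at most $n$ parts. Their sizes match, by (b). Let $I_1,I_2,I_3,J\subset\{1,\ldots,n\}$ have equal size, with $s_J$ occurring in $s_{I_1}s_{I_2}s_{I_3}$. There is a subset $S$ of the same size such that $s_S$ occurs in $s_{I_1}s_{I_2}$ and $s_J$ occurs in $s_Ss_{I_3}$. By (K3), $s_{S*S}$ occurs in $s_{I_1*I_2}^2$.

If $S$ corresponds to the partition $\alpha$, then $S*S$ corresponds to $2\alpha\cup2\alpha$. Nonvanishing of Littlewood--Richardson coefficients is preserved by unions of partitions, by (K1) and direct sums. By transposition it is also preserved by sums of partitions. Hence $s_{J*J}$ occurs in $s_{S*S}\,s_{I_3*I_3}$, and therefore in $s_{I_1*I_2}^2\,s_{I_3*I_3}$. Applying (K2) to (b), with $2n$ in place of $n$, we get
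\[
2|\sigma|_J\leq2\big(|\mu^{\od}|_{I_1}+|\mu^{\ev}|_{I_2}\big)+2|\tau|_{I_3}.
\]
By (K2) again, these inequalities give (c).

For (c)$\Rightarrow$(a), use (K1) to find $Y_1\subset Y_2\subset Y$ such that $Y$, $Y_1$, $Y_2/Y_1$ and $Y/Y_2$ have types $\sigma$, $\mu^{\od}$, $\tau$ and $\mu^{\ev}$. Then $U=Y_1\oplus(Y/Y_2)^*\subset H(Y)$ has type $\mu$, and $U^\perp=Y_2\oplus(Y/Y_1)^*$. So $U$ is isotropic and $U^\perp/U\cong H(Y_2/Y_1)$.
\end{proof}

By Lemma~\ref{lem:split}, a symplectic or orthogonal nilpotent element over an algebraically closed field of characteristic $\neq2$ has a hyperbolic module whenever all its parts have even multiplicity. So \eqref{eq:typeA} is sufficient when $\lambda$ and $\nu$ have this property. Moreover, the equivalence of (a) and (c) shows that an arbitrary triple satisfies \eqref{eq:typeA} exactly when $X^{\lambda\cup\lambda}_{\mu\cup\mu,\,\nu\cup\nu}\neq\emptyset$.

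Every finite abelian group with a nondegenerate alternating pairing is hyperbolic \cite{Wal63,TA86}. Taking $R=\mathbb Z_p$, $\varepsilon=-1$ and $\tau=\emptyset$, we obtain the following.

\begin{corollary}\label{cor:TA}
Let $V$ be an abelian $p$-group of type $\sigma\cup\sigma$ with a nondegenerate alternating pairing. Then $V$ has a Lagrangian subgroup of type $\mu$ if and only if $c^\sigma_{\mu^{\od}\mu^{\ev}}\neq0$.
\end{corollary}

\begin{remark}
Let $\Lambda$ be a nondegenerate integral Hermitian lattice with dual $\Lambda^\#$. Isotropic submodules of $\Lambda^\#/\Lambda$ correspond to integral overlattices, that is, to factorizations of the Gram matrix as $B^*AB$ over $R$. By \cite[Theorem~1.3]{SVP24}, the coefficients $c^{\mathrm{alt}}$ and $c^{\mathrm{her}}$ of that paper, evaluated at $t=1/q$, are nonzero multiples of the probabilities of the possible Smith forms of $B^*AB$. The Smith form is locally constant, so such a probability is positive exactly when a factorization exists. Hence, for partitions, $c^{\mathrm{alt},\sigma}_{\mu,\tau}(1/q)\neq0$ if and only if (c) holds. For odd $q$, Theorem~\ref{thm:exist} decides in the same way which $c^{\mathrm{her},\lambda}_{\mu,\nu}(1/q)$ are nonzero.
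\end{remark}

We end by showing that \eqref{eq:typeA} cannot replace the arrays in Theorem~\ref{thm:introA}.

\begin{proposition}\label{prop:fail}
Each of the following triples satisfies \eqref{eq:typeA} and has $X^\lambda_{\mu\nu}=\emptyset$:
\begin{itemize}
\item[(1)] in $\mathfrak{sp}_{12}$, $\lambda=(4,3,3,1,1)$, $\mu=(1,1)$, $\nu=(3,3,1,1)$;
\item[(2)] in $\mathfrak{so}_{17}$, $\lambda=(5,4,4,2,2)$, $\mu=(1,1)$, $\nu=(4,4,2,2,1)$;
\item[(3)] in $\mathfrak{sp}_{24}$, $\lambda=(6,5,5,4,2,1,1)$, $\mu=(4,4,3,1)$, $\nu=\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
In (1) and (2), we pass from $\lambda$ to $\nu$ by removing a box from rows $1$ and $3$, and then a box from rows $3$ and $5$. Pieri's rule gives \eqref{eq:typeA}. An array would have a single step. The largest part of $\lambda$ has multiplicity one, so it either stays or drops by $2$. Neither value is a part of $\nu$.

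In (3), Pieri's rule shows that $s_{(6,1)}$ and $s_{(5,2)}$ occur in $s_4s_3=s_3s_4$, and that $s_{(5)}$ and $s_{(4,1)}$ occur in $s_4s_1=s_1s_4$. Taking the union of these four triples gives $c^\lambda_{\mu\mu}\neq0$.

Suppose that there is an array. By condition (ii) of Definition~\ref{def:intro}, we can match the moves of each step injectively with moves of the previous step, so that each move starts no higher than its predecessor ends. The moves then form four strings, of lengths $4,4,3,1$, all beginning in step $1$. A move followed by $m$ others in its string ends at $m$ or above. Seven parts must disappear, and each string makes at most two disappear. So every string ends at $0$, and the string of length $1$ acts on the parts $2,1,1$.

All moves of step $1$ end at $4$ or below, so the parts $6,5,5$ must be touched in step $1$. Likewise, all parts $4$ present after step $1$ must be touched in step $2$. The three longer strings begin with moves ending at $2$ or above, which leaves two cases.
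\begin{itemize}
\item They begin with $6\to4$, $(5,5)\to(4,4)$ and $4\to2$. The last of these strings has length $3$ and must continue with $(2,2)\to(1,1)$. The other two have length $4$. In step $2$ they must touch three parts $4$, so one of them performs $(4,4)\to(3,3)$ and the other performs $4\to2$. The latter must continue with $(2,2)\to(1,1)$ in step $3$. Together this uses four parts $2$, but only three have appeared before step $3$.
\item They begin with $6\to4$, $5\to3$ and $5\to3$. One of the last two strings has length $4$ and must continue with $(3,3)\to(2,2)$. The other needs a second move that starts at $3$ or below and ends at $1$ or above. No part $3$ is left for it, and there is at most one part $2$.
\end{itemize}
Both cases are impossible, so $X^\lambda_{\mu\nu}=\emptyset$ by Theorem~\ref{thm:exist}.
\end{proof}

\end{document}
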